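# Which homogeneous distances on the Heisenberg group have the Besicovitch covering property?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the homogeneous distances on the first Heisenberg group that satisfy the Besicovitch covering property (BCP), with no assumption of symmetry, convexity or regularity. This closes the gap between the sufficient and the necessary conditions of Golo and Rigot. On all Métivier groups, which include the higher Heisenberg groups and the H-type groups, we characterize BCP for distances that are $C^{1,1}$ or have convex balls. The sufficiency part of this second result holds in every group of step two.

## 1. Introduction

A family of closed balls is a *Besicovitch family* if the balls have a common point and none contains the centre of another. A space satisfies *BCP* if such families have bounded cardinality. For homogeneous distances, BCP is equivalent to the differentiation theorem for all Radon measures [LR2].

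A *step-two group* is a product $G=V\times Z$ of nonzero Euclidean spaces with the law
$$(v,z)(v',z')=\big(v+v',\,z+z'+\tfrac12[v,v']\big),$$
where $[\cdot,\cdot]:V\times V\to Z$ is bilinear and skew. Put $\delta_t(v,z)=(tv,t^2z)$ and $\pi(v,z)=v$.

A *gauge* is a continuous function $N$ on $G$, positive off $0$, with $N(\delta_tp)=tN(p)$ and $N(p^{-1})=N(p)$. It defines $d(p,q)=N(p^{-1}q)$ and the unit ball $B=\{N\le1\}$. If $d$ satisfies the triangle inequality, it is a *homogeneous distance*.

The Heisenberg group $\mathbb H^n$ is the case $V=\mathbb R^{2n}$, $Z=\mathbb R$, with bracket the standard symplectic form $\omega$. A homogeneous distance on $\mathbb H^n$ has unit ball
$$B=\{(v,z):v\in K,\ -\phi(-v)\le z\le\phi(v)\},\tag{1.1}$$
where $K$ is a symmetric convex body and $\phi\ge0$ is called the *profile*. We write $U=\operatorname{int}K$. For $n=1$ this description is [GR, Proposition 2.2], based on [LN], and $\phi$ is locally Lipschitz on $U$. For general $n$ see Section 3.

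### Previous results

BCP fails for the Korányi distance [KR, SW] and for the Carnot–Carathéodory distance [R]. Le Donne and Rigot proved that it holds on $\mathbb H^n$ when $B$ is a Euclidean ball [LR1]. They also proved that a Carnot group carries some homogeneous distance with BCP exactly when its step is at most two [LR2].

The best general criteria are those of Golo and Rigot on $\mathbb H^1$ [GR, Theorems 1.4, 1.5, 1.6, 1.10]. They proved that the following two conditions together imply BCP.

- **(H1)** There are $m,\alpha>0$ such that $\langle\nabla\phi(v),w\rangle\le-m|v||w|$ for a.e. $v\in U$ and all $w$ with $\angle(v,w)\le\alpha$.
- **(H2)** $|\nabla\phi(v)|\le M|v|$ for a.e. $v$ near $0$.

Conversely, they showed that BCP implies a local form of (H1) off a countable closed set of directions, and that $\phi$ has a maximum at $0$ with $\nabla\phi(0)=0$. If $\phi$ is three times differentiable at $0$, BCP forces a negative definite Hessian there. For rotationally invariant distances satisfying (H2), they showed that BCP is equivalent to (H1). They left the general characterization open.

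Recently Dobronravov [D] proved that the parabolic metric $(|x|^p+|t|^{p/2})^{1/p}$ on the abelian group $\mathbb R^n\times\mathbb R$ has BCP exactly when $p\ge2$. He notes that the question of which homogeneous metrics satisfy BCP remains open.

### New results

Call a pair $(v,w)$ of nonzero vectors *$\eta$-narrow* if $\angle(v,w)\le\eta$ and $|w|\le\eta|v|$. There is $\eta_0\in(0,1/10]$ such that $v-w\in U$ for every $\eta_0$-narrow pair with $v\in K$ (Section 3). A *cone* is a set invariant under multiplication by positive scalars. Consider the following conditions.

- **(Q)** There is $M$ such that $|\phi(v)-\phi(0)|\le M|v|^2$ on $K$.
- **(S)** There are $\eta\in(0,\eta_0]$ and finitely many cones covering $V$ such that
$$\phi(v-w)\ge\phi(v)+\tfrac12|\omega(v,w)|\tag{1.2}$$
for every $\eta$-narrow pair with $v\in K$ and with $v,w$ in the same cone.

**Theorem 1.** *For any homogeneous distance on $\mathbb H^1$, the following are equivalent.*

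*(a) BCP holds.*

*(b) Conditions (Q) and (S) hold.*

*(c) Condition (Q) holds, and there are $m\in(0,\eta_0]$ and a finite set $W\subset\mathbb S^1$, whose rays cut the plane into closed sectors of opening less than $\pi$, such that:*

- **(S1)** *for each sector $\Gamma$, a.e. $v\in\Gamma\cap U$ and all $w\in\Gamma$,*
$$\langle\nabla\phi(v),w\rangle\le-\tfrac12|\omega(v,w)|;$$
- **(S2)** *for each $m$-narrow pair with $v\in U$ and $v/|v|\in W$,*
$$\phi(v-w)\ge\phi(v)+m|v||w|.$$

Condition (H1) implies (S1) and (S2) for any sufficiently dense $W$, and (H2) implies (Q). So Theorem 1 contains the sufficiency theorem of [GR]. The next two corollaries sharpen its other results.

**Corollary 2.** *If BCP holds on $\mathbb H^1$, there are $c,M>0$ with*
$$c|v|^2\le\phi(0)-\phi(v)\le M|v|^2\quad\text{on }K.$$
*Moreover, the countable exceptional set of directions in [GR, Theorem 1.5] can be taken finite.*

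**Corollary 3.** *A homogeneous distance on $\mathbb H^n$ with $K=\{|v|\le R\}$ and $\phi(v)=\varphi(|v|)$ satisfies BCP if and only if $\varphi(0)-\varphi(s)=O(s^2)$ and, for some $m>0$, $\varphi'(s)\le-ms$ for a.e. $s\in(0,R)$.*

A step-two group is a *Métivier group* if $w\mapsto\langle b,[u,w]\rangle$ is nonzero for all nonzero $u\in V$ and $b\in Z$. Call a gauge *semiconvex* if, near each point other than $0$, the function $N^2+C|\cdot|^2$ is convex for some $C$. This includes all gauges that are locally $C^{1,1}$ off $0$.

**Theorem 4.** *Let $N$ be a semiconvex gauge on a step-two group $G$, and let $F=N^2$. Suppose that for some $m,M>0$:*

- **(G1)** *$\langle\nabla_vF(v,z),v\rangle\ge m|v|^2$ almost everywhere;*
- **(G2)** *$F(v,z)\le F(0,z)+M|v|^2$ everywhere.*

*Then BCP holds. If $G$ is a Métivier group, these conditions are also necessary.*

**Corollary 5.** *Let $G$ be a Métivier group.*

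*(i) A homogeneous distance with convex unit ball satisfies BCP if and only if, for some $c,M>0$,*
$$c|v|^2\le N(v,z)^2-N(0,z)^2\le M|v|^2\quad\text{on }G.$$

*(ii) A gauge of class $C^2$ off $0$ satisfies BCP if and only if $\langle\nabla_vF(v,z),v\rangle>0$ for $v\ne0$ and $\nabla_v^2F(0,z)$ is positive definite for $z\ne0$.*

*Both "if" statements hold in every step-two group.*

For example, the Euclidean ball of radius $R$ corresponds to
$$F=\frac{|v|^2+\sqrt{|v|^4+4R^2|z|^2}}{2R^2},$$
which satisfies (G1) and (G2). The scalar products on $V$ and $Z$ are arbitrary. Hence Euclidean unit balls give BCP in every step-two Carnot group, for every adapted basis. In [LR2] this is proved for a suitable basis and stated as an expectation in general.

Finally, the cones in Theorem 1 are needed, and the theorem is special to $\mathbb H^1$.

**Theorem 6.** *(i) Some homogeneous distance on $\mathbb H^1$ satisfies BCP but not (H1).*

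*(ii) For each $n\ge2$, some homogeneous distance on $\mathbb H^n$ satisfies BCP but not (S).*

We do not characterize BCP for arbitrary homogeneous distances on $\mathbb H^n$ when $n\ge2$.

## 2. Two lemmas on Besicovitch families

Let $N$ be a gauge on a step-two group. Call a finite set $P\subset G\setminus\{0\}$ *admissible* if
$$N(pq^{-1})>\max\{N(p),N(q)\}\quad\text{for all distinct }p,q\in P.$$
The balls with centres $p^{-1}$ and radii $N(p)$ then form a Besicovitch family. Conversely, take a finite Besicovitch family of at least two balls and translate a common point to $0$. The inverses of the centres form an admissible set.

Thus BCP fails exactly when there are arbitrarily large admissible sets. Admissibility is preserved by dilations and by small perturbations. We will often use
$$(v,z)\,\delta_t(w,\zeta)^{-1}=\big(v-tw,\ z-t^2\zeta-\tfrac t2[v,w]\big).\tag{2.1}$$

The first lemma is a form of the scale separation argument of [GR, Section 3.2].

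**Lemma 2.1.** *Suppose BCP fails. Fix $k\ge2$ and a finite cover of $\partial B$. Then there are a member $E$ of the cover and sequences $p_1,\dots,p_k\in E$ and $t_{ij}>0$ (the sequence index is suppressed) such that:*

1. *all the $p_i$ converge to the same point;*
2. *the vectors $\pi(p_i)$ are nonzero, and their directions converge to the same unit vector;*
3. *for $i<j$, we have $t_{ij}\to0$ and $N(p_i\,\delta_{t_{ij}}(p_j)^{-1})>1$.*

*Proof.* Fix $\epsilon\in(0,1)$. For any $r>0$, an admissible set has at most $C(\epsilon)$ points in $\{\epsilon r\le N\le r\}$. Indeed, after dilation these points lie in the compact set $B$ and satisfy $N(pq^{-1})>\epsilon$. By uniform continuity they are uniformly separated in the Euclidean metric.

Take a very large admissible set, and perturb it so that $\pi$ does not vanish on it. Put $\hat p=\delta_{1/N(p)}p$. Colour $p$ by a member of the cover containing $\hat p$, together with the cell containing $(\hat p,\pi(p)/|\pi(p)|)$ in a fixed finite partition of mesh $\epsilon$.

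By the first paragraph, some colour class contains $k$ points whose successive gauges have ratios at most $\epsilon$. Let the $p_i$ be their normalizations and the $t_{ij}$ the ratios of their gauges. Let $\epsilon\to0$ and pass to a subsequence. ∎

The second lemma is our main tool for necessity. It builds a family from the smallest ball upwards, and the new point only has to be found in the *closure* of the region used.

**Lemma 2.2.** *Let $\Omega\subset G\setminus\{0\}$ be nonempty and dilation invariant. Suppose that for every finite nonempty $P\subset\Omega$ there are $p\in\overline\Omega$ and $t>0$ such that*
$$N(p\,\delta_t(q)^{-1})>N(p)>tN(q)\quad\text{for all }q\in P.$$
*Then BCP fails.*

*Proof.* The inequalities are strict, so we may move $p$ into $\Omega$. If $P$ is admissible, then $\delta_tP\cup\{p\}$ is an admissible subset of $\Omega$ with one more point. Iterate. ∎

## 3. Sufficiency in $\mathbb H^n$

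We first record some elementary facts about a homogeneous distance. In any step-two group, $(v,z)^k=\delta_k(v,z/k)$. The triangle inequality and $k\to\infty$ give
$$N(v,0)\le N(v,z).\tag{3.1}$$
Hence $v\mapsto N(v,0)$ is a norm, with unit ball $K=\pi(B)$. In $\mathbb H^n$, every vertical line lies in a homogeneous subgroup isomorphic to $\mathbb H^1$. So (1.1) follows from the case $n=1$.

We have $\phi(0)>0$ and, by dilation,
$$\phi(\lambda v)\ge\lambda^2\phi(v)\qquad(v\in K,\ 0<\lambda\le1).\tag{3.2}$$
If $x\pm h\in K$, then, as in [GR, Section 2], $\delta_{1/2}(x-h,0)\,\delta_{1/2}(x+h,0)\in B$. This gives
$$\phi(x)\ge\tfrac14\omega(x,h).\tag{3.3}$$

Fix $\rho,R>0$ with $\{|v|\le\rho\}\subset U$ and $K\subset\{|v|\le R\}$. Put $\eta_0=\min\{1/10,\rho/R\}$. Let $v\in K$, let $(v,w)$ be $\eta_0$-narrow, and put $s=|w|/|v|$. Then $|v-w/s|\le\rho$, so
$$v-w=(1-s)v+s(v-w/s)\in U.$$
Also, if $(v,w)$ is $\eta$-narrow with $\eta\le1/10$, then
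$$|x|\ge(1-\eta)|v|\quad\text{and}\quad\angle(x,w)\le3\eta\qquad\text{for all }x\in[v-w,v].\tag{3.4}$$

Call a pair $(v,w)$ with $v,v-w\in K$ *bad* if (1.2) fails.

**Proposition 3.1.** *Suppose that a homogeneous distance on $\mathbb H^n$ satisfies (Q) but not BCP. Fix $k\ge2$, $\eta\in(0,\eta_0]$, and a finite cover of $V$ by cones. Then there are $v_1,\dots,v_k\in K\setminus\{0\}$ in one cone, and numbers $t_{ij}>0$, such that $(v_i,t_{ij}v_j)$ is $\eta$-narrow and bad for all $i<j$.*

*In particular, (Q) and (S) imply BCP in every $\mathbb H^n$.*

*Proof.* Apply Lemma 2.1 to the cover of $\partial B$ by the sets
$$\{\sigma(v,z)\in\partial B:\ v\in\Gamma,\ z\ge0\},$$
where $\sigma=\pm1$ and $\Gamma$ runs through the cones.

Fix $i<j$ and write $p_i=\sigma(v,z)$, $p_j=\sigma(v',z')$ and $t=t_{ij}$. Both $(v,z)$ and $(v',z')$ tend to a point $(v_\infty,z_\infty)\in\partial B$. By (2.1) and $B=-B$,
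$$(x,\zeta):=\big(v-tv',\ z-t^2z'-\tfrac{\sigma t}2\omega(v,v')\big)\notin B.$$
It suffices to show that $(v,tv')$ is eventually $\eta$-narrow and bad.

Eventually $|v-v'|\le\rho/2$. Since $x=(1-t)v+t(v-v')$, the ball of radius $t\rho/2$ about $x$ lies in $K$.

We claim that eventually $\zeta\ge-\phi(-x)$. If $v_\infty=0$, this holds because $\zeta\to z_\infty>0$. If $v_\infty\ne0$, then (3.3) gives $\phi(-x)\ge t\rho|x|/8$. On the other hand $\zeta\ge-o(t)$, because $z\ge0$ and $\omega(v,v')\to0$. This proves the claim.

Therefore $\zeta>\phi(x)$. Since $z\le\phi(v)$, we obtain
$$t^2z'<\phi(v)-\phi(x)+\tfrac t2|\omega(v,v')|.\tag{3.5}$$
As $z'\ge0$, the pair $(v,tv')$ is bad.

We know that $\angle(v,v')\to0$, so it remains to show that $t|v'|/|v|\to0$. This is clear if $v_\infty\ne0$. Suppose that $v_\infty=0$ and that $|v|=O(t|v'|)$ along a subsequence. Then $|v|$ and $|x|$ are $o(t)$. By (Q), the right side of (3.5) is $o(t^2)$. This contradicts $z'\to z_\infty>0$. ∎

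## 4. Proof of Theorem 1 and its corollaries

Proposition 3.1 proves (b)⇒(a).

We will use the integrated form of (S1). If (S1) holds on a closed convex sector $\Gamma$, then
$$\phi(x+h)\le\phi(x)-\tfrac12|\omega(x,h)|\qquad(x,h\in\Gamma;\ x,x+h\in U).\tag{4.1}$$
For fixed $h$ and a.e. $x$, this follows from Fubini's theorem by integrating along the segment. Continuity gives it for all $x$.

### Proof of (c)⇒(b)

Put $\eta=m/3$ and subdivide the sectors, if necessary, so that each piece has opening at most $\eta$. Let $(v,w)$ be an $\eta$-narrow pair in one piece, and let $\Gamma$ be the original sector containing that piece.

Suppose first that $v\in U$. Let $s\in[0,1]$ be maximal with $v'=v-sw\in\Gamma$. By (4.1),
$$\phi(v')\ge\phi(v)+\tfrac s2|\omega(v,w)|.$$
If $s=1$, this is (1.2). Otherwise $v'$ lies on a ray of $W$. Put $w'=(1-s)w$. The pair $(v',w')$ is $m$-narrow by (3.4), so (S2) gives
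$$\phi(v-w)-\phi(v')\ge m|v'||w'|\ge\tfrac12|\omega(v',w')|=\tfrac{1-s}2|\omega(v,w)|.$$
Adding the two inequalities gives (1.2).

For $v\in\partial K$, apply this to $(\lambda v,\lambda w)$ and let $\lambda\uparrow1$, using (3.2) and continuity at $v-w\in U$. ∎

### Proof of (a)⇒(c)

For $\sigma=\pm1$ put
$$D_\sigma(v,w)=\phi(v)-\phi(v-w)-\tfrac\sigma2\omega(v,w).$$
Let $p=\sigma(v,\phi(v))\in\partial B$ and $q=\sigma(w,\zeta)$, with $v-tw\in K$. By (2.1),
$$D_\sigma(v,tw)>t^2\zeta\quad\Longrightarrow\quad N(p\,\delta_t(q)^{-1})>1.\tag{4.2}$$
Lemma 2.2 with $\Omega=\sigma(\Lambda\times\mathbb R)$ therefore gives the following.

**Lemma 4.1.** *Let $\Lambda\subset V\setminus\{0\}$ be a nonempty cone and let $\sigma=\pm1$. Suppose that for every finite nonempty $T\subset\Lambda$ there are sequences $v_k\in U\cap\overline\Lambda$ and $t_k\to0^+$ such that, for all $w\in T$, eventually $v_k-t_kw\in K$, and*
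$$D_\sigma(v_k,t_kw)/t_k^2\to+\infty.$$
*Then BCP fails.*

Now assume BCP. Let $U'$ be the set of points of $U\setminus\{0\}$ where $\phi$ is differentiable. For $v\in U'$ define the linear form
$$\ell_{v,\sigma}(w)=\langle\nabla\phi(v),w\rangle-\tfrac\sigma2\omega(v,w).$$
Then $D_\sigma(v,tw)=t\,\ell_{v,\sigma}(w)+o(t)$.

Fix any unit vector $u$, and rotate coordinates so that $u=(1,0)$. Write
$$\Gamma^\pm_\epsilon=\{r(\cos\theta,\pm\sin\theta):\ r\ge0,\ 0\le\theta\le\epsilon\}.$$

**Step 1.** *If $v\in U'$ and $\angle(v,u)$ is small enough, then $\ell_{v,\sigma}(u)\le0$ for both signs $\sigma$.*

This is [GR, Lemma 4.5], which rests on [LR1, Theorem 6.1]. We include the short proof.

Otherwise there are a sign $\sigma$ and points $v_k\in U'$ with $v_k/|v_k|\to u$ and $\ell_{v_k,\sigma}(u)>0$. Passing to a subsequence, we may assume that $\ell_{v_i,\sigma}(v_j)>0$ whenever $i<j$.

Put $p_k=\sigma(v_k,\phi(v_k))$. By (4.2), for each $i<j$ we have $N(p_i\,\delta_t(p_j)^{-1})>1$ for all small $t>0$. If $r_k$ decreases fast enough, every finite subset of $\{\delta_{r_k}p_k\}$ is admissible. This contradicts BCP.

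**Step 2.** *For some $\epsilon>0$, (S1) holds on both $\Gamma_\epsilon^+$ and $\Gamma_\epsilon^-$.*

We treat $\Gamma^+_\epsilon$; the other case is identical. Suppose the assertion fails. Then there are a sign $\sigma$ and a sequence of pairs $v_k,w_k\in\Gamma^+_{1/k}$, with $v_k\in U'$, such that $\ell_k:=\ell_{v_k,\sigma}$ satisfies $\ell_k(w_k)>0$. By Step 1, $\ell_k(u)\le0$ for large $k$. In particular, $w_k$ is not on the ray of $u$.

Let $\Lambda$ be the open upper half-plane and let $T\subset\Lambda$ be finite. For large $k$, and for every $w\in T$, the vector $w_k$ is a positive combination of $u$ and $w$. Hence $\ell_k>0$ on $T$.

Fix such a $k$. Then $v_k\in\overline\Lambda$, and $D_\sigma(v_k,tw)/t^2\to+\infty$ as $t\to0^+$ for all $w\in T$. Lemma 4.1 gives a contradiction.

Fix such an $\epsilon\le\eta_0$ and write $\Gamma^\pm=\Gamma_\epsilon^\pm$. Then (4.1) holds on each of these sectors.

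**Step 3.** *The inequality in (S2) holds on the ray of $u$, for some $m=m(u)>0$.*

Otherwise there are $v_k\in U$ on this ray and vectors $w_k$, of length $s_k>0$, such that
$$s_k/|v_k|\to0,\qquad w_k/s_k\to u,\qquad\phi(v_k-w_k)\le\phi(v_k)+o(|v_k|s_k).$$
After passing to a subsequence, all the $w_k$ lie in $\Gamma^+$ or all lie in $\Gamma^-$. Assume the first. In the second case, exchange the two sectors and use $\sigma=1$ below. For large $k$,
$$y_k:=v_k-w_k\in\Gamma^-\cap U.$$

Let $\Lambda=\operatorname{int}\Gamma^+$ and let $T\subset\Lambda$ be finite. Choose $\lambda>0$ so small that $u-\lambda w\in\operatorname{int}\Gamma^-$ for all $w\in T$. Put $t_k=\lambda s_k$.

Fix $w\in T$ and let $h_k=w_k-t_kw$. Since $h_k/s_k\to u-\lambda w$, eventually $h_k\in\Gamma^-$. Also $y_k+h_k=v_k-t_kw\in U$ for large $k$, because $(v_k,t_kw)$ is then $\eta_0$-narrow. Applying (4.1) in $\Gamma^-$ gives
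$$\phi(v_k-t_kw)\le\phi(y_k)\le\phi(v_k)+o(|v_k|t_k).$$
Take $\sigma=-1$. Then
$$D_\sigma(v_k,t_kw)\ge|v_k|\,t_k\big(\tfrac12\omega(u,w)-o(1)\big).$$
Here $\omega(u,w)>0$ and $|v_k|/t_k\to\infty$. Since $v_k\in\overline\Lambda$, Lemma 4.1 gives a contradiction.

**Step 4.** *$0\le\phi(0)-\phi(su)=O(s^2)$ as $s\to0^+$.*

By (4.1), $s\mapsto\phi(su)$ is nonincreasing for $s\ge0$ with $su\in U$. Suppose that $(\phi(0)-\phi(s_ku))/s_k^2\to\infty$ for some $s_k\to0^+$.

Let $\Lambda$ be the open ray of $-u$. Given a finite $T\subset\Lambda$, put $v_k=0$ and $t_k=s_k/\min_{w\in T}|w|$. For $w\in T$ and large $k$,
$$D_1(0,t_kw)=\phi(0)-\phi(t_k|w|u)\ge\phi(0)-\phi(s_ku).$$
Again Lemma 4.1 gives a contradiction.

**Conclusion.** Steps 2–4 apply to every unit vector $u$. By compactness of the circle, finitely many of the sectors from Step 2 cover the plane. Let $W$ be the set of directions of their edges.

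Each sector cut out by $W$ lies in one of the covering sectors, so (S1) holds. Step 3, applied to the finitely many $u\in W$, gives (S2).

To prove (Q), fix one of the sectors $\Gamma$. Choose a vector $e$ such that the closed unit disc about $e$ lies in $\Gamma$. For small $v\in\Gamma$ we have $|v|e-v\in\Gamma$. By (4.1) and Step 4,
$$0\le\phi(0)-\phi(v)\le\phi(0)-\phi(|v|e)=O(|v|^2).$$
There are finitely many sectors and $\phi$ is bounded, so (Q) follows. This proves Theorem 1. ∎

### Proof of Corollary 2

For $u\in W$, condition (S2) gives $\frac d{ds}\phi(su)\le-ms$ a.e. Hence $\phi(0)-\phi(su)\ge ms^2/2$ for $0\le s\le\rho$.

Let $|v|\le\rho$. Write $v=\alpha u_1+\beta u_2$, where $u_1,u_2\in W$ are the edges of a sector containing $v$ and $\alpha\ge\beta\ge0$. Then $\alpha\ge|v|/2$, so (4.1) gives
$$\phi(v)\le\phi\big(\tfrac12|v|u_1\big)\le\phi(0)-m|v|^2/8.$$
By (4.1) and (3.2), $\phi$ is nonincreasing along rays in $K$. This extends the lower bound to $K$, with a smaller constant. The upper bound is (Q).

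Now let $v\in U'$ have its direction in a fixed compact subarc strictly between consecutive $u_1,u_2\in W$. By (4.1),
$$\langle\nabla\phi(v),u_i\rangle\le-\tfrac12|\omega(v,u_i)|\le-c|v|\qquad(i=1,2).$$
By linearity, $\langle\nabla\phi(v),w\rangle\le-c|v||w|$ for all $w$ in the sector. This is the local form of (H1) off the finite set $W$. ∎

### Proof of Corollary 3

BCP passes to the subgroup $\mathbb H^1$, where (Q) and (S2) give the two conditions.

Conversely, assume both conditions. Then (Q) holds. The function $\varphi$ is locally Lipschitz on $[0,R)$, by restriction to $\mathbb H^1$. Take an $\eta$-narrow pair with $v\in K$ and $\eta\le\min\{m,\eta_0\}$. Integrating, and using (3.2) if $|v|=R$, we get
$$\phi(v-w)-\phi(v)\ge\tfrac m2\big(|v|^2-|v-w|^2\big)\ge\tfrac m2|v||w|\ge\tfrac12|\omega(v,w)|.$$
So (S) holds, and Proposition 3.1 applies. ∎

## 5. Step-two groups

Let $F=N^2$ for a semiconvex gauge $N$, and let $\Sigma=\{1/2\le N\le2\}$. We use the following standard consequences of semiconvexity.

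The function $F$ is locally Lipschitz off $0$. It has a nonempty subdifferential $\partial F(p)$ at each $p\ne0$, equal to $\{\nabla F(p)\}$ wherever $F$ is differentiable. There is $C$ such that, for $p\in\Sigma$ and $\xi\in\partial F(p)$, we have $|\xi|\le C$ and
$$F(q)\ge F(p)+\langle\xi,q-p\rangle-C|q-p|^2\qquad(q\in G).\tag{5.1}$$
For $q$ far from $p$, this follows from $F\ge0$ after enlarging $C$.

Write $p=(v,z)$ and $\xi=(a,b)$. Taking $q=\delta_sp$ in (5.1) and letting $s\to1^\pm$ gives
$$\langle a,v\rangle+2\langle b,z\rangle=2F(p).\tag{5.2}$$

Condition (G1) is equivalent to
$$\langle a,v\rangle\ge m|v|^2\quad\text{for all }(v,z)\in\Sigma,\ (a,b)\in\partial F(v,z).\tag{5.3}$$
Indeed, by Fubini's theorem and continuity, (G1) makes $s\mapsto F(sv,z)-\frac m2s^2|v|^2$ nondecreasing on $[0,\infty)$. Then (5.1) with $q=((1-s)v,z)$ and $s\to0^+$ gives (5.3). Conversely, (5.3) on $\partial B$ alone implies (G1), by homogeneity.

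Finally, if $F(0,z)\le F(v,z)\le F(0,z)+M|v|^2$ on $G$, then
$$|a|\le(4M+C)|v|\quad\text{for all }(v,z)\in\Sigma,\ (a,b)\in\partial F(v,z).\tag{5.4}$$
Indeed, (5.1) gives $\langle a,h\rangle\le M|v+h|^2+C|h|^2$ for all $h\in V$. Maximize over $|h|=|v|$, or let $h\to0$ if $v=0$.

### Proof of Theorem 4: sufficiency

Assume (G1) and (G2), so that (5.3) and (5.4) hold. Suppose BCP fails.

Lemma 2.1 gives sequences $p=(v,z)$ and $p'=(v',z')$ in $\partial B$ with a common limit $(v_\infty,z_\infty)$ and with $\angle(v,v')\to0$. It also gives $t\to0^+$ such that
$$\tilde p=(x,\tilde z):=p\,\delta_t(p')^{-1}$$
satisfies $F(\tilde p)>1$. Note that $\tilde p$ has the same limit as $p$, and that
$$x=v-tv',\qquad p-\tilde p=\big(tv',\ t^2z'+\tfrac t2[x,v']\big).$$

Choose $(a,b)\in\partial F(\tilde p)$ and put $\ell(w)=\langle a,w\rangle+\frac12\langle b,[x,w]\rangle$. By (5.1) at $\tilde p$,
$$0>F(p)-F(\tilde p)\ge t\,\ell(v')+t^2\langle b,z'\rangle-O\big(t^2|v'|^2+t^4\big).\tag{5.5}$$
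By (5.3) and (5.4), $\ell(x)\ge m|x|^2$ and $\|\ell\|=O(|x|)$. Using (3.4), we can therefore fix $\eta\in(0,1/10]$ such that
$$\ell(v')\ge\tfrac m2|x||v'|\quad\text{whenever }(v,tv')\text{ is }\eta\text{-narrow}.$$

If $v_\infty\ne0$, the pair is eventually $\eta$-narrow. The right side of (5.5) is then at least $ct-O(t^2)$ for some $c>0$, a contradiction.

Suppose $v_\infty=0$. By (5.2), $\langle b,z'\rangle\to1$. When the pair is $\eta$-narrow, $\ell(v')\ge0$. When it is not, eventually $|v|<t|v'|/\eta$. In that case $|x|=O(t|v'|)$, so $|t\,\ell(v')|=O(t^2|v'|^2)=o(t^2)$. In both cases the right side of (5.5) is at least $t^2(1-o(1))$, again a contradiction. ∎

### Proof of Theorem 4: necessity

Assume BCP.

**Step 1.** *$\langle a,v\rangle\ge0$ for every $(a,b)\in\partial F(v,z)$. Consequently $s\mapsto F(sv,z)$ is nondecreasing on $[0,\infty)$.*

By homogeneity we may assume $p=(v,z)\in\partial B$. Put $\ell(w)=\langle a,w\rangle+\frac12\langle b,[v,w]\rangle$. For fixed $q=(w,\zeta)$, (2.1) and (5.1) give
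$$F(p\,\delta_t(q)^{-1})\ge1-t\,\ell(w)-O(t^2).$$
If $\ell(v)=\langle a,v\rangle<0$, then $p$ belongs to $\Omega=\{\ell<0\}\times Z$, and Lemma 2.2 contradicts BCP.

**Step 2.** *Condition (G2) holds.*

Fix a unit vector $u$. We claim that $(F(su,z)-1)/s^2$ is bounded for $0<s\le1$ and $N(0,z)=1$. Otherwise it tends to $+\infty$ along some $(s_k,z_k)$, and necessarily $s_k\to0$.

Let $\Omega=\{(-cu,\zeta):c>0,\ \zeta\in Z\}$ and $p_k=(0,z_k)\in\overline\Omega$. Given a finite $P\subset\Omega$, let $c_0$ be the least value of $c$ occurring in $P$, and put $t_k=s_k/c_0$. For $q=(-cu,\zeta)\in P$, the Lipschitz property and Step 1 give
$$F(p_k\,\delta_{t_k}(q)^{-1})=F(t_kcu,\ z_k-t_k^2\zeta)\ge F(s_ku,z_k)-O(s_k^2)>1$$
for large $k$. Lemma 2.2 contradicts BCP, which proves the claim.

Apply the claim to $\pm e_i$, where $(e_i)$ is an orthonormal basis of $V$. By (5.1), for $N(0,z)=1$ the function $v\mapsto F(v,z)+C|v|^2$ is convex on a fixed ball about $0$. Every $v$ is a convex combination of the vectors $\pm\|v\|_1e_i$. So $F(v,z)\le1+M|v|^2$ for small $v$, uniformly in $z$.

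By homogeneity, (G2) holds on a region $|v|\le cN(0,z)$. On the complementary region, $F(v,z)=O(|v|^2)$ by homogeneity and compactness.

By Steps 1 and 2, (5.4) is now available.

**Step 3.** *If $G$ is a Métivier group, (G1) holds.*

Otherwise there are $p_k=(v_k,z_k)\in\partial B$ and $(a_k,b_k)\in\partial F(p_k)$, with $s_k=|v_k|>0$, such that $\langle a_k,v_k\rangle/s_k^2\to0$. By (5.4), we may assume that
$$v_k/s_k\to u,\qquad a_k/s_k\to a,\qquad b_k\to b.$$
Then $\langle a,u\rangle=0$. By (5.2), $\langle b_k,z_k\rangle\to1$, so $b\ne0$. Put
$$\ell(w)=\langle a,w\rangle+\tfrac12\langle b,[u,w]\rangle.$$

Since $F$ is even, we may replace all $p_k,a_k,b_k$ by their negatives. This replaces $\ell$ by $-\langle a,\cdot\rangle+\frac12\langle b,[u,\cdot]\rangle$. The sum of the two forms is nonzero by the Métivier property. So we may assume $\ell\ne0$.

Let $\Omega=\{\ell<0\}\times Z$. Since $\ell(u)=0$, the points $p_k'=(s_ku,z_k)$ lie in $\overline\Omega$. We have $|p_k'-p_k|=o(s_k)$, so $N(p_k')\to1$. Applying (5.1) and (5.4) at $p_k'$ gives
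$$F(p_k')\le1+o(s_k^2).$$

Let $q=(w,\zeta)$ range over a finite set $P\subset\Omega$, and let $0<\lambda\le1$. By (2.1),
$$p_k'\,\delta_{\lambda s_k}(q)^{-1}-p_k=\Big(s_k\big(-\lambda w+o(1)\big),\ -s_k^2\big(\lambda^2\zeta+\tfrac\lambda2[u,w]\big)\Big).$$
The $s_k$ are bounded, so (5.1) at $p_k$ gives
$$F\big(p_k'\,\delta_{\lambda s_k}(q)^{-1}\big)\ge1+s_k^2\big(-\lambda\,\ell(w)-C_P\lambda^2-o(1)\big),$$
with $C_P$ independent of $\lambda$ and $k$. Choose $\lambda$ small and then $k$ large. The hypothesis of Lemma 2.2 then holds with $p=p_k'$ and $t=\lambda s_k$, contradicting BCP. ∎

### Proof of Corollary 5

(i) We first show that $N$ is semiconvex. For $p=(v,z)\in\partial B$, choose a linear form $(a,b)$ that is at most $1$ on $B$ and equals $1$ at $p$. These forms are uniformly bounded, and $\langle a,v\rangle\le1$ by (3.1).

For $q=(w,\zeta)\ne0$, the number $r=N(q)$ satisfies
$$r^2-\langle a,w\rangle r-\langle b,\zeta\rangle\ge0.$$
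At $q=p$, this polynomial has the roots $1$ and $\langle a,v\rangle-1\le0$. Hence, on a neighbourhood of $p$ of uniform size, $N(q)$ is at least the larger root. That root is a positive smooth function of $q$, with uniform $C^2$ bounds, and it equals $1$ at $p$.

By dilation, $F$ is touched from below at every nonzero point by a function with locally uniform $C^2$ bounds. Locally, $F+C|\cdot|^2$ thus has a supporting affine function at every point, and so is convex.

By Theorem 4, it remains to show that (G1) is equivalent to a bound $F(v,z)\ge F(0,z)+c|v|^2$. Condition (G1) gives this bound by integration.

Conversely, assume the bound. Let $p=(v,z)\in\partial B$ and $(a,b)\in\partial F(p)$. By (5.1) and the convexity of $B$, we have $\langle(a,b),q-p\rangle\le0$ for all $q\in B$. Since $F(0,z)\le1-c|v|^2$, we may take $q=(0,(1+c|v|^2)z)$. Together with (5.2), this gives
$$\langle a,v\rangle\ge c|v|^2\langle b,z\rangle=c|v|^2\big(1-\tfrac12\langle a,v\rangle\big).$$
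As $c|v|^2\le1$, we obtain $\langle a,v\rangle\ge\frac23c|v|^2$, which gives (G1).

(ii) Both (G1) and the stated condition force $\nabla_vF(0,z)=0$ for $z\ne0$. Taylor's formula at $v=0$ and compactness of $\partial B$ then show that the two conditions are equivalent, and that they imply (G2). ∎

## 6. Examples and proof of Theorem 6

Let $K$ be the closed unit ball of $\mathbb R^{2n}$, and let $\psi$ be $L$-Lipschitz on $K$. Then $\phi=C-\psi$ is the profile of a homogeneous distance once $\min\phi\ge2L+\frac14$. For $n=1$ and large $C$, this is in [LN]. In general, for $s,t\ge0$ with $s+t=1$,
$$\phi(tv+sv')\ge t\phi(v)+s\phi(v')-4Lts\ge t^2\phi(v)+s^2\phi(v')+\tfrac{ts}2|\omega(v,v')|.$$
This gives $\delta_tB\cdot\delta_sB\subset B$, which is the triangle inequality.

Here are three simple examples on $\mathbb H^1$.

- For $\psi(v)=|v|^{3/2}$, condition (S) holds and (Q) fails. So BCP fails.
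- For $\psi(x,y)=|xy|$, condition (Q) holds and (S1) holds on the four quadrants. BCP fails by Corollary 2. So (S2) cannot be omitted.
- Let $\psi(v)=\int_0^{|v|}(s+\mathbf 1_E(s))\,ds$, where $E=\bigcup_{k\ge1}[2^{-k},2^{-k}+8^{-k}]$. BCP holds by Corollary 3, although (H2) fails.

### A construction with small bumps

Take distinct points $a_k$ with $\frac12\le|a_k|\le\frac34$, none of which is a limit of the others. Take vectors $g_k$ with $|g_k|\le2$.

Let $D_k$ and $E_k$ be the closed balls about $a_k$ of radii $r_k$ and $30r_k$. Choose the radii so that $r_1\le10^{-3}$, $r_{k+1}\le r_k/2$, and the $E_k$ are disjoint. We may impose any further positive upper bounds on the $r_k$. Put
$$A_k(v)=|a_k|^2+\tfrac18r_k+\langle g_k,v-a_k\rangle,$$
$$\psi(v)=|v|^2+\sum_k\Big(\min\big\{A_k(v)-|v|^2,\ \tfrac14(r_k-|v-a_k|)\big\}\Big)_+.$$
The summands are uniformly Lipschitz on $K$ and are supported in the disjoint balls $D_k$. So $\psi$ is Lipschitz. It equals $A_k$ near $a_k$, and $\phi=C-\psi$ satisfies (Q).

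**Lemma 6.1.** *If $(v,w)$ is $\frac1{100}$-narrow and bad, then there are $k$ and $x\in D_k$ such that $v\in E_k$ and $\langle g_k,w\rangle<\frac12|\omega(x,w)|$.*

*Proof.* Let $I=[v-w,v]$, $e=w/|w|$, and
$$f(x)=\partial_e\psi(x)-\tfrac12|\omega(x,e)|.$$
The pair is bad exactly when $\int_If<0$.

At almost every point of $I$, the derivative $\partial_e\psi$ agrees with that of one of the pieces defining $\psi$ there. For the piece $|x|^2$, (3.4) gives $f\ge1.9|x|$. Hence $I$ meets some $D_k$. Take the least such $k$. Then $|x|\ge0.48$ on $I$.

For the pieces $|x|^2$ and $|x|^2+\frac14(r_j-|x-a_j|)$, we therefore have $f\ge\frac12$. For the pieces $A_j$, we have $f\ge-3$. These last pieces occupy length at most $\sum_{j\ge k}2r_j\le4r_k$. So $\int_If<0$ forces $|w|<28r_k$.

Thus $I\subset E_k$, and $I$ meets no other $D_j$. Consequently $f(x)<0$ at some $x\in D_k$ where $\partial_e\psi(x)=\langle g_k,e\rangle$. ∎

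### Proof of Theorem 6(i)

Let $n=1$ and
$$\theta_k=2^{-k-10},\qquad a_k=(\tfrac12,\theta_k),\qquad g_k=(\theta_k,1).$$
Choose the radii so that every $E_k$ lies in the open first quadrant. Cover the plane by the four closed quadrants.

Suppose that a $\frac1{100}$-narrow bad pair $(v,w)$ lies in one quadrant. Take $k$ and $x$ from Lemma 6.1. Since $v\in E_k$, the quadrant is the first, so $w_1,w_2\ge0$. Also $0<x_1\le1$ and $0<x_2\le2\theta_k$. Hence
$$\tfrac12|\omega(x,w)|\le\tfrac12w_2+\theta_kw_1\le\langle g_k,w\rangle,$$
a contradiction. So (S) holds, and BCP follows.

However, $\nabla\phi=-g_k$ near $a_k$, while $|a_k|\ge\frac12$ and $\langle g_k,a_k\rangle=\frac32\theta_k\to0$. So (H1) fails. ∎

In particular, the finite exceptional set in Corollary 2 cannot always be taken empty.

### Proof of Theorem 6(ii)

Since $n\ge2$, there are orthonormal vectors $e_1,e_2,e_3$ with $\omega(e_1,e_2)=\omega(e_1,e_3)=0$ and $\omega(e_2,e_3)=1$. Put
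$$\tau_i=2^{-i-10},\qquad u_i=e_1+\tau_ie_2+\tau_i^2e_3.$$
Index the bumps by the pairs $(i,j)$ with $i>j\ge1$, enumerated in any order. Take distinct numbers $s_{ij}\in[\frac12,\frac23]$, and set
$$a_{ij}=s_{ij}u_i,\qquad g_{ij}=\tau_j^2e_1-2\tau_je_2+e_3,\qquad r_{ij}\le\tau_i^2/1000.$$
Then
$$\langle g_{ij},u_l\rangle=(\tau_l-\tau_j)^2,\qquad\omega(u_i,u_l)=\tau_i\tau_l(\tau_l-\tau_i).$$

*Condition (S) fails.* We have $\langle g_{ij},u_j\rangle=0$ and $\omega(u_i,u_j)\ne0$. So $(a_{ij},tu_j)$ is bad for all small $t>0$. In any finite cover by cones, one cone contains infinitely many of the $u_i$. Since $u_i\to e_1$, that cone contains $\eta$-narrow bad pairs for every $\eta>0$.

*BCP holds.* Let $x\in D_{ij}$ and $v'\in E_{lh}$ with $l\ne j$. Put $\mu=\max\{\tau_j,\tau_l\}$. Then $\tau_i\le\mu$ and $|\tau_l-\tau_j|\ge\mu/2$, so
$$\langle g_{ij},v'\rangle-\tfrac12|\omega(x,v')|\ge\frac{\mu^2}8-\frac{\mu^3}2-75r_{lh}-r_{ij}>0.$$
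Together with Lemma 6.1, this gives the following rule: if $(v,tv')$ is $\frac1{100}$-narrow and bad, with $t>0$, $v\in E_{ij}$ and $v'\in E_{lh}$, then $l=j$.

Suppose BCP fails. Apply Proposition 3.1 with $k=4$ and $\eta=\frac1{100}$ to obtain $v_1,\dots,v_4$. By Lemma 6.1, $v_\alpha\in E_{i_\alpha j_\alpha}$ for $\alpha=1,2,3$ and suitable indices. The rule gives
$$i_2=j_1,\qquad i_3=j_1,\qquad i_3=j_2.$$
Hence $i_2=j_2$, contradicting $i_2>j_2$. ∎
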